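\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{geometry}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\To}{\longrightarrow}
\newcommand{\BL}{\mathcal{BL}}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\setcounter{tocdepth}{1}

\title[Strong amalgamation and injectivity constants]{Strong amalgamation and injectivity constants in Banach lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We sharpen the theorems of Avil\'es and Tradacete on amalgamation and injectivity in the category $\BL$ of Banach lattices and lattice homomorphisms. Amalgamation is refined to an exact norm formula, valid in every push-out, and to strong amalgamation. A separably $\BL$-injective Banach lattice is shown to have no nonzero separable ideal or homomorphic image. Those of density less than $\mathfrak c$ are, up to lattice isomorphism, exactly the $L_1$ spaces without nonzero separable bands. This breaks down at density $\mathfrak c$: for every $\lambda>1$ we construct, in ZFC, a $\lambda$-separably $\BL$-injective Banach lattice of that density which contains no lattice copy of $L_1([0,1]^{\aleph_1})$ and is not lattice isomorphic to any $1$-separably $\BL$-injective one. This answers two questions of Avil\'es and Tradacete. The results are proved for an arbitrary bound on the density in place of separability.
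\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and motivation}

We work in the category $\BL$ of real Banach lattices and lattice homomorphisms. Given an infinite cardinal $\kappa$, call a Banach lattice $Z$ \emph{$\BL_\kappa$-injective} if the following diagram can be completed in $\BL$ whenever $X$ is a sublattice of $Y$ and $\dens Y\le\kappa$.
\begin{center}
\begin{tikzcd}
Y\arrow[drr,dashed,"\tilde T"]&&\\
X\arrow[u,hook]\arrow[rr,"T"']&&Z
\end{tikzcd}
\end{center}
If one can always achieve $\|\tilde T\|\le\lambda\|T\|$, then $Z$ is \emph{$\lambda$-$\BL_\kappa$-injective}, and $\lambda_\kappa(Z)$ denotes the infimum of such $\lambda\geq1$. For $\kappa=\aleph_0$ these are the separably and $\lambda$-separably $\BL$-injective Banach lattices of Avil\'es and Tradacete \cite{AT}. The principal results of that paper are that push-outs in $\BL$ preserve isometric embeddings, so that Banach lattices can be amalgamated; that $L_1([0,1]^\tau)$ is $1$-separably $\BL$-injective for uncountable $\tau$; and that no nonzero separable Banach lattice is separably $\BL$-injective.

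With constant $1$ they obtain more than nonseparability: every nonzero ideal contains a lattice isomorphic copy of $L_1([0,1]^{\aleph_1})$ \cite[Theorem 7.7]{AT}. Right after that theorem they raise two questions. Does the conclusion hold for all separably $\BL$-injective Banach lattices? Is each of them isomorphic to a $1$-separably $\BL$-injective one? Our main result, Theorem~\ref{t:main}, answers both in the negative, with isomorphism understood in $\BL$. For every $\kappa$ and every $\lambda>1$, it provides a nonzero $\lambda$-$\BL_\kappa$-injective Banach lattice $Z$ of density at most $2^\kappa$ such that every lattice homomorphism $L_1([0,1]^{\kappa^+})\To Z$ vanishes. On the way to this example we strengthen the principal results of \cite{AT}, and these improvements show that, in the separable case, neither the density nor the constant of the example can be lowered.

Section~\ref{s:maharam} collects the facts on $L_1$ spaces that we need. In Section~\ref{s:amalgam} we consider the push-out $S_i:X_i\To PO$ of two arbitrary homomorphisms $T_i:X_0\To X_i$, and prove in Theorem~\ref{t:formula} that
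$$
\|(S_1x_1-S_2x_2)^+\|=\inf_{x_0\in X_0}\big(\|(x_1-T_1x_0)^+\|+\|(T_2x_0-x_2)^+\|\big).
$$
The case $x_2=0$ already turns the sufficient condition of \cite[Theorem 4.4]{AT} for $S_1$ to be isometric into a necessary and sufficient one. We also obtain strong amalgamation: two Banach lattices can be glued along a common sublattice so that they meet nowhere else.

Section~\ref{s:small} deals with small injective objects. By Theorem~\ref{t:images}, an ideal of a $\BL_\kappa$-injective Banach lattice has no nonzero homomorphism into a Banach lattice of density at most $\kappa$. For $\kappa=\aleph_0$ and the identity map, this is the nonseparability theorem \cite[Theorem 8.5]{AT}. Theorem~\ref{t:class} then classifies the $\BL_\kappa$-injective Banach lattices which do not contain $c_0$, or have density less than $\mathfrak c$: up to lattice isomorphism, they are the $\ell_1$-sums of spaces $L_1([0,1]^{\tau})$ with $\tau>\kappa$. In particular, both questions have a positive answer below density $\mathfrak c$. In Section~\ref{s:one} we show that the equality $\lambda_\kappa(Z)=1$, with no assumption that the infimum is attained, produces lattice isometric copies of $L_1([0,1]^{\kappa^+})$ in every nonzero ideal. The example is built in Section~\ref{s:example}.

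Amalgamation of Banach lattices was obtained independently by Tursi \cite{Tursi}. Later work has treated push-outs of $p$-convex Banach lattices and of those with upper $p$-estimates \cite{GLTT1,GLTT2}, as well as free products, which correspond to $X_0=0$, and relative injectivity of vector lattices \cite{MT1,MT2}. To our knowledge, the two questions above have remained open. Several of our tools come from elsewhere. The passage from positive functionals to $L_1$ spaces and the transfinite iteration of push-outs follow \cite{AT}. Iterating push-outs along operators of norm strictly less than one is the idea behind the $\mathcal L_\infty$-spaces of Bourgain and Pisier \cite{BP} and their nonseparable versions by Lopez-Abad \cite{LA}. Saturated sets of indices are a standard device for analyzing such iterations, cf.~\cite{AB,AK}. Finally, the isomorphic theory of Banach lattices that are injective for \emph{positive operators} goes back to Lindenstrauss and Tzafriri \cite{LT81}, and Lemma~\ref{l:AL} is a counterpart of their description of the order continuous ones.

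Throughout, sublattices and ideals are closed, \emph{homomorphism} and \emph{isomorphism} refer to $\BL$, and an \emph{embedding} is an isometric homomorphism. We write $B_X^+$ for the positive part of the unit ball of $X$. Standard facts on Banach lattices can be found in \cite{LT2,MN}.

\section{Preliminaries: Maharam's extension lemma}\label{s:maharam}

The material in this section is classical in substance; compare the model-theoretic treatment of $L_p$ lattices in \cite{BBH}. We give proofs because we need it for all cardinals and without the $\sigma$-finiteness assumed in \cite[Lemma 4.2]{AT}.

By an $L_1$ space we mean a Banach lattice whose norm is additive on the positive cone. The functional that agrees with the norm on that cone is denoted by $\int$. In an $L_1$ space every closed ideal is a projection band.

\begin{definition}
An $L_1$ space is $\kappa$-large if all its nonzero bands have density greater than $\kappa$.
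\end{definition}

By the theorems of Kakutani and Maharam, the $\kappa$-large spaces are the $\ell_1$-sums of spaces $L_1([0,1]^{\tau_i})$ with all $\tau_i>\kappa$. We will use the inductive step of Maharam's theorem in the following form.

\begin{theorem}[Maharam, {\cite[331D]{Fremlin}}]\label{t:maharam}
Let $\mathfrak A$ and $\mathfrak B$ be probability algebras, $\mathfrak C$ a closed subalgebra of $\mathfrak A$, and $\pi:\mathfrak C\To\mathfrak B$ a measure-preserving Boolean homomorphism. Suppose that there is no nonzero $b\in\mathfrak B$ such that every element below $b$ has the form $b\wedge\pi c$ with $c\in\mathfrak C$. Then, for every $a\in\mathfrak A$, $\pi$ extends to a measure-preserving Boolean homomorphism on the subalgebra generated by $\mathfrak C\cup\{a\}$.
\end{theorem}

\begin{lemma}\label{l:band}
Let $F$ be an $L_1$ space of density at most $\kappa$, $E$ a sublattice of $F$, and $F_0$ the band generated by $E$. Every embedding $u$ of $E$ into a $\kappa$-large $L_1$ space $G$ extends to an embedding $F_0\To G$.
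\end{lemma}

\begin{proof}
Take a maximal disjoint family $(e_i)$ of positive norm-one vectors of $E$. Let $E_i$ and $F_i$ be the ideals generated by $e_i$ in $E$ and in $F$, and $G_i$ the ideal generated by $ue_i$ in $G$. Then $E$ and $F_0$ are the $\ell_1$-sums of the $E_i$ and of the $F_i$, the $G_i$ are pairwise disjoint, and $u(E_i)\subset G_i$. So it suffices to extend each $u|_{E_i}$ to an embedding $F_i\To G_i$.

The components of $e_i$ in $F$, measured by their norm, form a probability algebra $\mathfrak A$. Those lying in $E$ form a closed subalgebra $\mathfrak C$, and the components of $ue_i$ form a probability algebra $\mathfrak B$. These three sets have dense span in $F_i$, $E_i$ and $G_i$, respectively. By Zorn's lemma, $u|_{\mathfrak C}$ has a maximal extension to a measure-preserving Boolean homomorphism $\pi:\mathfrak D\To\mathfrak B$ on a subalgebra $\mathfrak D$ of $\mathfrak A$. Since $\pi$ is an isometry into a complete metric space, $\mathfrak D$ is closed. For nonzero $b\in\mathfrak B$, the set $\{b\wedge\pi d:d\in\mathfrak D\}$ has density at most $\kappa$, whereas the components of $b$ have dense span in a band of density greater than $\kappa$. Hence Theorem~\ref{t:maharam} applies, and $\mathfrak D=\mathfrak A$ by maximality. Now extend $\pi$ by linearity and continuity.
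\end{proof}

\begin{corollary}\label{c:L1amalgam}
Given embeddings $u_i:E\To F_i$, $i=1,2$, between $L_1$ spaces, there are an $L_1$ space $G$ and embeddings $v_i:F_i\To G$ with $v_1u_1=v_2u_2$.
\end{corollary}

\begin{proof}
Choose $\kappa\ge\dens F_1$ and view $F_2$ as the constant functions in $G'=L_1([0,1]^{\kappa^+},F_2)$. This space is $\kappa$-large: a nonzero $g\in G'$ depends on countably many coordinates, and as $\xi$ runs over the other ones, the vectors $\chi_{\{t_\xi\le1/2\}}g$ are at mutual distance $\|g\|/2$. By Lemma~\ref{l:band}, $u_2u_1^{-1}$ extends to an embedding into $G'$ of the band $F_0$ generated by $u_1(E)$. Write $F_1=F_0\oplus_1F_0^d$ and take $G=G'\oplus_1F_0^d$.
\end{proof}

For a positive functional $\phi$ on a Banach lattice $X$, let $L_1(\phi)$ be the $L_1$ space obtained from the seminorm $\phi(|x|)$ by passing to the quotient and completing. The canonical homomorphism $q_\phi:X\To L_1(\phi)$ has dense range and satisfies $\|q_\phi\|=\|\phi\|$ and $\int q_\phi x=\phi(x)$. Recall also that a positive functional on a sublattice has a positive extension of the same norm \cite[Proposition 1.5.7]{MN}. The next statement extends \cite[Theorem 6.5]{AT} to all cardinals.

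\begin{proposition}\label{p:L1inj}
Every $\kappa$-large $L_1$ space $G$ is $1$-$\BL_\kappa$-injective.
\end{proposition}

\begin{proof}
Let $X\subset Y$ with $\dens Y\le\kappa$, and let $T:X\To G$ be a homomorphism. Extend $x\mapsto\int Tx$ to a positive $\psi\in Y^*$ with $\|\psi\|=\|T\|$. The formula $u(q_\psi x)=Tx$ defines an embedding of $E=\overline{q_\psi(X)}\subset L_1(\psi)$ into $G$. Let $P$ be the projection onto the band generated by $E$, and $\tilde u$ the extension given by Lemma~\ref{l:band}. Then $\tilde uPq_\psi$ extends $T$ and has norm at most $\|T\|$.
\end{proof}

\section{Strong amalgamation of Banach lattices}\label{s:amalgam}

Fix homomorphisms $T_i:X_0\To X_i$, $i=1,2$. By \cite[Theorem 4.3]{AT} and its proof, there is a commutative diagram in $\BL$
\begin{center}
\begin{tikzcd}
X_1\arrow[r,"S_1"]&PO\\
X_0\arrow[u,"T_1"]\arrow[r,"T_2"]&X_2\arrow[u,"S_2"']
\end{tikzcd}
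\end{center}
with the following properties. The maps $S_1,S_2$ are contractive and their ranges generate $PO$ as a Banach lattice. Moreover, for any homomorphisms $R_i:X_i\To Y$ with $R_1T_1=R_2T_2$ there is a unique homomorphism $R:PO\To Y$ with $RS_i=R_i$, and $\|R\|\le\max\{\|R_1\|,\|R_2\|\}$. It follows that every homomorphism $R$ defined on $PO$ satisfies
\begin{equation}\label{e:PO}
\|R\|=\max\{\|RS_1\|,\|RS_2\|\}.
\end{equation}

We begin by describing how positive functionals glue. The argument is the one behind \cite[Theorem 4.4]{AT}, which Corollary~\ref{c:L1amalgam} makes available for all pairs of functionals.

\begin{lemma}\label{l:glue}
If $\phi_i\in X_i^*$ are positive and $\phi_1T_1=\phi_2T_2$, then there is a positive $\Phi\in PO^*$ with $\Phi S_i=\phi_i$ for $i=1,2$. Furthermore, every positive $\Phi\in PO^*$ satisfies $\|\Phi\|=\max\{\|\Phi S_1\|,\|\Phi S_2\|\}$.
\end{lemma}

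\begin{proof}
Put $\phi_0=\phi_1T_1$. As $\phi_i(|T_ix|)=\phi_0(|x|)$, the formulas $u_iq_{\phi_0}=q_{\phi_i}T_i$ define embeddings $u_i:L_1(\phi_0)\To L_1(\phi_i)$. Take $v_i:L_1(\phi_i)\To G$ from Corollary~\ref{c:L1amalgam}, and let $R:PO\To G$ satisfy $RS_i=v_iq_{\phi_i}$. Embeddings between $L_1$ spaces preserve integrals, so $\Phi(z)=\int Rz$ is as required. The last assertion is \eqref{e:PO} for $q_\Phi$.
\end{proof}

\begin{theorem}\label{t:formula}
For all $x_1\in X_1$ and $x_2\in X_2$,
$$
\|(S_1x_1-S_2x_2)^+\|=\inf_{x_0\in X_0}\big(\|(x_1-T_1x_0)^+\|+\|(T_2x_0-x_2)^+\|\big).
$$
\end{theorem}

\begin{proof}
The map $y\mapsto\|y^+\|$ is sublinear on any Banach lattice. Thus the inequality $\le$ follows from
$$S_1x_1-S_2x_2=S_1(x_1-T_1x_0)+S_2(T_2x_0-x_2).$$
For the other one, consider the sublinear functional on $X_1\times X_2$ given by
$$
p(y_1,y_2)=\inf_{x_0\in X_0}\big(\|(y_1-T_1x_0)^+\|+\|(y_2+T_2x_0)^+\|\big).
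$$
The Hahn--Banach theorem yields linear functionals $\phi_i$ on $X_i$ such that $\phi_1(y_1)+\phi_2(y_2)\le p(y_1,y_2)$ everywhere, with equality at $(x_1,-x_2)$. From $\phi_i(y)\le\|y^+\|$ we see that $\phi_i$ is positive and $\|\phi_i\|\le1$. Since $p$ vanishes on the subspace $\{(T_1x_0,-T_2x_0):x_0\in X_0\}$, we have $\phi_1T_1=\phi_2T_2$. The functional $\Phi$ of Lemma~\ref{l:glue} is positive and has norm at most one, so
$$
\|(S_1x_1-S_2x_2)^+\|\ge\Phi(S_1x_1-S_2x_2)=p(x_1,-x_2).
$$
\end{proof}

In particular, $S_1x_1\le S_2x_2$ holds only when an element of $X_0$ can be placed between $x_1$ and $x_2$ up to an arbitrarily small error. This is a metric version of the property known as superamalgamation in algebraic logic.

\begin{corollary}\label{c:iff}
Let $0<c\le1$. Then $\|S_1x\|\ge c\|x\|$ for all $x\in X_1$ if and only if $\|T_2x_0\|\ge c\|T_1x_0\|$ for all $x_0\in X_0$.
\end{corollary}

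\begin{proof}
Necessity follows from $\|S_1T_1x_0\|=\|S_2T_2x_0\|\le\|T_2x_0\|$. For sufficiency we may take $x\ge0$. For every $x_0\in X_0$,
$$
\|(x-T_1x_0)^+\|+\|T_2(x_0^+)\|\ge c\big(\|(x-T_1x_0)^+\|+\|(T_1x_0)^+\|\big)\ge c\|x\|,
$$
and Theorem~\ref{t:formula} applies with $x_2=0$.
\end{proof}

\begin{theorem}[Strong amalgamation]\label{t:strong}
If $T_2$ is an embedding and $\|T_1\|\le1$, then $S_1$ is an embedding and
$$\dist(S_1x,S_2(X_2))=\dist(x,T_1(X_0))\qquad(x\in X_1).$$
In particular, if $T_1$ and $T_2$ are embeddings, then so are $S_1$ and $S_2$, and $S_1(X_1)\cap S_2(X_2)=S_1T_1(X_0)$.
\end{theorem}

\begin{proof}
Corollary~\ref{c:iff} shows that $S_1$ is an embedding, and the inequality $\le$ between the distances is clear. Choose $\psi\in X_1^*$ with $\|\psi\|\le1$, $\psi T_1=0$ and $\psi(x)=\dist(x,T_1(X_0))$. The positive functional $\psi^+T_1=\psi^-T_1=\frac12|\psi|T_1$ has norm at most $\frac12$, so it equals $\phi_2T_2$ for some positive $\phi_2\in X_2^*$ with $\|\phi_2\|\le\frac12$. Lemma~\ref{l:glue} gives positive $\Phi_\pm\in PO^*$ with $\Phi_\pm S_1=\psi^\pm$ and $\Phi_\pm S_2=\phi_2$, and
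$$
\|\Phi_+-\Phi_-\|\le\|\Phi_++\Phi_-\|=\max\{\|\psi\|,2\|\phi_2\|\}\le1.
$$
The functional $\Phi_+-\Phi_-$ vanishes on $S_2(X_2)$ and takes the value $\psi(x)$ at $S_1x$. This proves the inequality $\geq$.
\end{proof}

\section{Small \texorpdfstring{$\BL_\kappa$}{BL-kappa}-injective Banach lattices}\label{s:small}

Nothing is assumed about the norms of the extensions in this section. Our first goal is to rule out small homomorphic images.

\begin{theorem}\label{t:images}
Let $J$ be an ideal of a $\BL_\kappa$-injective Banach lattice $Z$. Every homomorphism $Q$ from $J$ into a Banach lattice of density at most $\kappa$ is zero. In particular, all nonzero ideals and quotients of $Z$ have density greater than $\kappa$.
\end{theorem}

\begin{proof}
Choose $D\subset B_J^+$ with $|D|\le\kappa$ such that $Q(D)$ is dense in $Q(B_J^+)$, and let $X\subset J$ be the sublattice generated by $D$. Identify $X$ with the constant functions in the Bochner space $L_1([0,1],X)$, which has density at most $\kappa$. The inclusion $X\To Z$ extends to a homomorphism $T:L_1([0,1],X)\To Z$. Put $C=\|T\|$, fix $n$, and define
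$$T_ix=T\big(\chi_{[\frac{i-1}n,\frac in)}\,x\big)\qquad(x\in X,\ 1\le i\le n).$$
These are homomorphisms of norm at most $C/n$ with pairwise disjoint ranges, and $\sum_iT_ix=x$. In particular $0\le T_ix\le x$ for $x\geq 0$, so they take values in $J$. For $x,y\in X_+$ we have
\begin{equation}\label{e:wedge}
T_ix\wedge y\le\sum_{j=1}^nT_ix\wedge T_jy\le T_iy.
\end{equation}
Let $x\in D$. Since $T_ix\in\frac CnB_J^+$, there are $y_k\in\frac CnD$ with $Qy_k\to QT_ix$. By \eqref{e:wedge},
$$
\|QT_ix\|=\lim_k\|Q(T_ix\wedge y_k)\|\le\|Q\|\sup_k\|T_iy_k\|\le\|Q\|\frac{C^2}{n^2}.
$$
Adding over $i$ gives $\|Qx\|\le\|Q\|C^2/n$. As $n$ is arbitrary, $Q$ vanishes on $D$, and therefore $Q=0$.
\end{proof}

Together with Proposition~\ref{p:L1inj}, this shows that the least density of a nonzero $\BL_\kappa$-injective Banach lattice is exactly $\kappa^+$.

The next lemma uses two known results. The first is that every separable Banach lattice embeds into $C(\Delta,L_1[0,1])$, where $\Delta$ is the Cantor set \cite{LLOT}. The second is the Bartle--Dunford--Schwartz theorem for algebras of sets \cite[Corollary I.5.3]{DU}: if $m$ is a bounded finitely additive vector measure and $m(A_n)\to0$ for every disjoint sequence $(A_n)$, then there is a finite, positive, finitely additive measure $\mu$ such that $m(A)\to0$ as $\mu(A)\to0$.

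\begin{lemma}\label{l:AL}
A separably $\BL$-injective Banach lattice $Z$ with no sublattice isomorphic to $c_0$ is isomorphic to an $L_1$ space.
\end{lemma}

\begin{proof}
Let $X\ne0$ be a separable sublattice of $Z$. Regard it also as a sublattice of $Y=C(\Delta,L_1[0,1])$, and extend the inclusion $X\To Z$ to a homomorphism $T:Y\To Z$, of norm $C$. For clopen $A\subset\Delta$ and $\psi\in B_{Z^*}^+$, set
$$m_\psi(A)=\sup\{\psi(T(\chi_Ay)):y\in B_Y^+\}.$$
Each $m_\psi$ is finitely additive, because $\chi_Ay+\chi_{A'}y'\in B_Y^+$ when $A\cap A'=\emptyset$ and $y,y'\in B_Y^+$. So $m=(m_\psi)_\psi$ is a bounded finitely additive measure with values in $\ell_\infty(B_{Z^*}^+)$, and $\|m(A)\|$ is the norm of the operator $y\mapsto T(\chi_Ay)$.

Suppose that $\|m(A_n)\|>\varepsilon>0$ for a disjoint sequence $(A_n)$. Pick $y_n\in B_Y^+$ supported in $A_n$ with $\|Ty_n\|>\varepsilon$. The vectors $Ty_n$ are positive and disjoint, and
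$$\varepsilon\max_n|a_n|\le\Big\|\sum_na_nTy_n\Big\|\le C\max_n|a_n|$$
for all finite sums. They would span a sublattice isomorphic to $c_0$. Hence the Bartle--Dunford--Schwartz theorem applies, and gives $\mu$ and $\delta>0$ such that $\|m(A)\|<\frac12$ whenever $\mu(A)<\delta$. Being defined on the clopen sets, $\mu$ extends to a Borel measure on $\Delta$.

Given $x\in X$ of norm one, choose a clopen set $A$ with
$$\{t:\|x(t)\|\ge\tfrac1{2C}\}\subset A\subset\{t:\|x(t)\|>\tfrac1{4C}\}.$$
Then $1=\|Tx\|\le\|m(A)\|+\frac12$, so $\mu(A)\ge\delta$ and $\int\|x(t)\|\,d\mu(t)\ge\delta/(4C)$. This integral is an additive function of $x\in X_+$. Thus, with $M=4C\mu(\Delta)/\delta$,
\begin{equation}\label{e:lower}
\sum_i\|x_i\|\le M\Big\|\sum_ix_i\Big\|\quad\text{for all finite families in }X_+.
\end{equation}

Some constant $M$ makes \eqref{e:lower} true in the whole of $Z$, since otherwise countably many finite families would generate a separable sublattice for which no constant works. For $z\in Z_+$, let $p(z)$ be the supremum of $\sum_i\|z_i\|$ over all finite decompositions $z=\sum_iz_i$ with $z_i\ge0$. Then $\|z\|\le p(z)\le M\|z\|$, and $p$ is additive by the Riesz decomposition property. So $z\mapsto p(|z|)$ is an equivalent lattice norm that makes $Z$ an $L_1$ space.
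\end{proof}

\begin{theorem}\label{t:class}
Suppose that the Banach lattice $Z$ has no sublattice isomorphic to $c_0$, or that $\dens Z<\mathfrak c$. The following are equivalent:
\begin{enumerate}
\item $Z$ is $\BL_\kappa$-injective.
\item $Z$ is isomorphic to a $1$-$\BL_\kappa$-injective Banach lattice.
\item $Z$ is isomorphic to $\big(\bigoplus_{i}L_1([0,1]^{\tau_i})\big)_{\ell_1}$ for some family of cardinals $\tau_i>\kappa$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{p:L1inj} gives $(3)\Rightarrow(2)$, and $(2)\Rightarrow(1)$ is trivial. Assume (1). By \cite[Proposition 6.6]{AT}, a separably $\BL$-injective Banach lattice containing $c_0$ has density at least $\mathfrak c$. So under either hypothesis Lemma~\ref{l:AL} shows that $Z$ is isomorphic to an $L_1$ space, and this space is $\kappa$-large by Theorem~\ref{t:images}.
\end{proof}

For instance, if the Continuum Hypothesis fails, there are exactly two separably $\BL$-injective Banach lattices of density $\aleph_1$ up to isomorphism: $L_1([0,1]^{\aleph_1})$ and the $\ell_1$-sum of $\aleph_1$ copies of it. Indeed, a countable sum of copies is isometric to a single one by Maharam's theorem, and the uncountable sum has no weak unit.

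\section{Banach lattices with injectivity constant one}\label{s:one}

The proof of \cite[Theorem 7.7]{AT} extends a homomorphism $\omega_1$ times, so it cannot afford any increase of the norm at the individual steps. We show that, for the extensions needed there, a small increase can be corrected. The use of successive approximations is modelled on Lindenstrauss' theorem that a real Banach space which is $(1+\varepsilon)$-injective for all $\varepsilon>0$ is $1$-injective \cite{L}.

\begin{lemma}\label{l:split}
Suppose that $\lambda_\kappa(Z)=1$. Let $(\Omega,\mu)$ be a probability space such that $E=L_1(\mu)$ has density at most $\kappa$, and let $T:E\To Z$ be a contractive homomorphism. Then $T=U+V$ for two homomorphisms $U,V:E\To Z$ of norm at most $\frac12$ with disjoint ranges.
\end{lemma}

\begin{proof}
Call $(U,V)$ an $\varepsilon$-splitting if it has the required properties with $\frac12+\varepsilon$ in place of $\frac12$. A $1$-splitting exists: view $E$ as the diagonal of $E\oplus E$, normed by $\frac12(\|f\|+\|g\|)$, extend $T$ with norm at most $3$, and restrict the extension to the two summands.

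\textbf{Claim.} If $(U,V)$ is an $\varepsilon$-splitting and $0<\varepsilon\le1$, then there is an $\frac\varepsilon2$-splitting $(U',V')$ with $\|U'-U\|\le2\varepsilon$.

Iterating the Claim gives a sequence of splittings that converges in operator norm, and its limit proves the lemma.

\textit{Proof of the Claim.} We first correct $(U,V)$ in the larger Banach lattice
$$W=\Big(\bigoplus_{\phi\in B_{Z^*}^+}L_1\big([0,1],L_1(\phi)\big)\Big)_{\ell_\infty},$$
into which $Z$ embeds by sending $z$ to the family of constant functions $(q_\phi z)_\phi$. Fix $\phi$. The functions $u=U^*\phi$ and $v=V^*\phi$ in $L_\infty(\mu)$ satisfy $0\le u,v\le\frac12+\varepsilon$ and $u+v\le1$. Applying $q_\phi U$ and $q_\phi V$ pointwise, we get homomorphisms
$$\bar U,\bar V:L_1([0,1]\times\Omega)=L_1([0,1],E)\To L_1([0,1],L_1(\phi))$$
with disjoint ranges, such that $\|\bar Ug\|=\iint|g|u$ and $\|\bar Vg\|=\iint|g|v$. Consider the sets $A=\{(s,\omega):su(\omega)>\frac12\}$ and $B=\{(s,\omega):sv(\omega)>\frac12\}$. Regarding $f\in E$ as a function on $[0,1]\times\Omega$, put
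$$
U_\phi f=\bar U(\chi_{A^c}f)+\bar V(\chi_Bf),\qquad V_\phi f=\bar U(\chi_Af)+\bar V(\chi_{B^c}f).
$$
The four summands are homomorphisms with pairwise disjoint ranges. Hence $U_\phi$ and $V_\phi$ are homomorphisms with disjoint ranges, and $U_\phi f+V_\phi f$ is the constant $q_\phi Tf$. Since $u\int_0^1\chi_A\,ds=(u-\frac12)^+$, and likewise for $v$ and $B$, we obtain
\begin{align*}
\|U_\phi f\|&=\int|f|\big(u\wedge\tfrac12+(v-\tfrac12)^+\big)\,d\mu\le\tfrac12\|f\|,\\
\|U_\phi f-q_\phi Uf\|&=\int|f|\big((u-\tfrac12)^++(v-\tfrac12)^+\big)\,d\mu\le\varepsilon\|f\|,
\end{align*}
using $u+v\le1$ in both estimates. Symmetrically, $\|V_\phi\|\le\frac12$.

Putting all $\phi$ together gives homomorphisms $U_0,V_0:E\To W$ of norm at most $\frac12$, with disjoint ranges, such that $U_0+V_0=T$ and $\|U_0-U\|\le\varepsilon$. Let $X\subset Z$ be the sublattice generated by $U(E)\cup V(E)$, and $Y\subset W$ the one generated by $X\cup U_0(E)\cup V_0(E)$. As $\dens Y\le\kappa$, there is a homomorphism $R:Y\To Z$ which is the identity on $X$ and has $\|R\|\le1+\varepsilon$. Then $(RU_0,RV_0)$ is an $\frac\varepsilon2$-splitting, and $\|RU_0-U\|=\|R(U_0-U)\|\le2\varepsilon$.
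\end{proof}

\begin{theorem}\label{t:one}
If $\lambda_\kappa(Z)=1$, then for every $e\in Z_+$ of norm one there is an embedding $S:L_1([0,1]^{\kappa^+})\To Z$ with $S1=e$. Consequently, every nonzero ideal of $Z$ contains a lattice isometric copy of $L_1([0,1]^{\kappa^+})$.
\end{theorem}

\begin{proof}
We may work with $\{0,1\}^{\kappa^+}$, which has the same measure algebra. We define contractive homomorphisms $S_\alpha:L_1(\{0,1\}^\alpha)\To Z$ for $\alpha\le\kappa^+$, each extending the previous ones. Start with $S_01=e$, and extend by density at limit ordinals. For $\alpha<\kappa^+$, write $S_\alpha=U+V$ as in Lemma~\ref{l:split} and set
$$S_{\alpha+1}f=U(f(\cdot,0))+V(f(\cdot,1)).$$
Let $S=S_{\kappa^+}$, and take $\phi\in B_{Z^*}^+$ with $\phi(e)=1$. The function $S^*\phi$ is bounded by $1$ and has integral $1$, so it equals $1$ almost everywhere. Thus $\|Sf\|\ge\phi(S|f|)=\|f\|$. Since bounded functions are dense, the range of $S$ lies in the ideal generated by $e$.
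\end{proof}

\section{The injectivity constant cannot be reduced to one by renorming}\label{s:example}

Fix $\lambda>1$ and an infinite cardinal $\kappa$, and let $\theta=2^\kappa$. Then $\theta^\kappa=\theta$ and the cofinality of $\theta$ is greater than $\kappa$. We will adjoin contractive extensions freely, but only for homomorphisms of norm at most $1/\lambda$. The room left by this factor will allow us to multiply certain homomorphisms into $L_1$ by $\lambda$ on a suitable set while keeping them contractive.

A \emph{task} over a Banach lattice $W$ is a triple $(X,Y,T)$, where $X$ is a sublattice of a Banach lattice $Y$ of density at most $\kappa$ and $T:X\To W$ is a homomorphism with $\|T\|\le1/\lambda$. Up to lattice isometry there are at most $\theta$ pairs $X\subset Y$, and we keep one representative of each. If $\dens W\le\theta$, then $|W|\le\theta$, so there are at most $\theta^\kappa=\theta$ tasks over $W$.

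Partition $\theta$ into $\theta$ sets of cardinality $\theta$, and list them as $(C_\gamma)_{\gamma<\theta}$ in increasing order of their minima, so that $\min C_\gamma\ge\gamma$. We build an increasing chain $(Z_\alpha)_{\alpha\le\theta}$ of Banach lattices of density at most $\theta$. Let $Z_0=\mathbb Re$, with $e>0$ of norm one, and take the completion of the union at limit ordinals. As soon as $Z_\gamma$ is defined, $\gamma<\theta$, list all tasks over it, with repetitions allowed, as $(X_\alpha,Y_\alpha,T_\alpha)_{\alpha\in C_\gamma}$. When we reach $Z_\alpha$, the task with index $\alpha$ has been listed and can be regarded as a task over $Z_\alpha$. We define $Z_{\alpha+1}$ as the push-out
\begin{center}
\begin{tikzcd}
Z_\alpha\arrow[r,hook]&Z_{\alpha+1}\\
X_\alpha\arrow[u,"T_\alpha"]\arrow[r,hook]&Y_\alpha\arrow[u,"R_\alpha"']
\end{tikzcd}
\end{center}
The upper arrow is an embedding by Corollary~\ref{c:iff}, and we treat it as an inclusion. From now on $Z=Z_\theta$.

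\begin{lemma}\label{l:norm}
The Banach lattice $Z$ is $\lambda$-$\BL_\kappa$-injective, and every homomorphism $G$ defined on $Z$ satisfies
\begin{equation}\label{e:norm}
\|G\|=\max\Big\{\|Ge\|,\ \sup_{\alpha<\theta}\|GR_\alpha\|\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $X\subset Y$ have density at most $\kappa$ and let $T:X\To Z$ be a homomorphism of norm one. By the cofinality of $\theta$, its range lies in some $Z_\gamma$ with $\gamma<\theta$. So $(X,Y,T/\lambda)$ is one of the listed tasks, say with index $\alpha$, and $\lambda R_\alpha$ extends $T$ with norm at most $\lambda$.

By \eqref{e:PO}, $\|G|_{Z_{\alpha+1}}\|=\max\{\|G|_{Z_\alpha}\|,\|GR_\alpha\|\}$. At a limit ordinal, the norm of the restriction is the supremum of the earlier ones. Formula \eqref{e:norm} follows by induction.
\end{proof}

For $I\subset\theta$, let $Z[I]$ be the sublattice generated by $e$ and the sets $R_\alpha(Y_\alpha)$, $\alpha\in I$. Thus $Z[\alpha]=Z_\alpha$ for every ordinal $\alpha\le\theta$, and $\dens Z[I]\le\kappa$ if $|I|\le\kappa$. We call $I$ \emph{saturated} if
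$$T_\alpha(X_\alpha)\subset Z[I\cap\alpha]\quad\text{for every }\alpha\in I.$$
Every vector of $Z_\alpha$ lies in $Z[I]$ for some countable $I\subset\alpha$. Hence there are sets $I_\alpha\subset\alpha$ with $|I_\alpha|\le\kappa$ and $T_\alpha(X_\alpha)\subset Z[I_\alpha]$. Closing off under $\alpha\mapsto I_\alpha$ in $\omega$ steps, we see that every $z\in Z$ belongs to $Z[I]$ for some saturated $I$ with $|I|\le\kappa$.

We write $L=L_1([0,1]^{\kappa^+})$. This space is $1$-$\BL_\kappa$-injective by Proposition~\ref{p:L1inj}.

\begin{lemma}\label{l:room}
Let $I$ be saturated with $|I|\le\kappa$, and let $z\in Z[I]$ be positive. There is a contractive homomorphism $H:Z\To L$ such that $\|Hz\|=\|z\|$ and $\|HR_\alpha\|\le1/\lambda$ for all $\alpha\notin I$.
\end{lemma}

\begin{proof}
Extend an embedding $\mathbb Rz\To L$ to a contractive homomorphism $K:Z[I]\To L$. We construct contractive homomorphisms $H_\alpha:Z_\alpha\To L$, each extending the previous ones, such that $H_\alpha=K$ on $Z[I\cap\alpha]$. Since both maps are homomorphisms, it is enough to have this equality on the generators of $Z[I\cap\alpha]$.

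Put $H_0=K|_{Z_0}$, and extend by continuity at limit ordinals. Given $H_\alpha$, we choose a contractive homomorphism $K_\alpha:Y_\alpha\To L$ extending $H_\alpha T_\alpha$, as follows. If $\alpha\in I$, take $K_\alpha=KR_\alpha$. Its restriction to $X_\alpha$ is $KT_\alpha$, which equals $H_\alpha T_\alpha$ because $I$ is saturated. If $\alpha\notin I$, use the injectivity of $L$ to get $K_\alpha$ with $\|K_\alpha\|=\|H_\alpha T_\alpha\|\le1/\lambda$. In both cases the push-out property gives a contractive homomorphism $H_{\alpha+1}$ that extends $H_\alpha$ and satisfies $H_{\alpha+1}R_\alpha=K_\alpha$. It agrees with $K$ on the generators of $Z[I\cap(\alpha+1)]$. Finally, take $H=H_\theta$.
\end{proof}

We come to the key step. The homomorphism $H$ has room to spare outside a sublattice of density at most $\kappa$, and among more than $\kappa$ independent sets there is one that is also independent of that sublattice.

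\begin{lemma}\label{l:key}
Let $\mu$ be the product measure on $[0,1]^\Gamma$, where $|\Gamma|>\kappa$. If $S:L_\infty(\mu)\To Z$ is a homomorphism such that $\|S\chi_A\|\to0$ as $\mu(A)\to0$, then $S=0$.
\end{lemma}

\begin{proof}
We will show that every measurable set $B$ has a measurable subset $A$ with
\begin{equation}\label{e:shrink}
\mu(A)=\mu(B)/\lambda\qquad\text{and}\qquad\|S\chi_A\|\ge\|S\chi_B\|.
\end{equation}
Starting from the whole cube, this produces sets $B_n$ of measure $\lambda^{-n}$ with $\|S\chi_{B_n}\|\ge\|S1\|$. Hence $S1=0$, and so $S=0$.

Choose a saturated $I$ with $|I|\le\kappa$ such that $z=S\chi_B\in Z[I]$, and take $H$ from Lemma~\ref{l:room}. The set function $A\mapsto\int HS\chi_A$ is finitely additive and tends to $0$ with $\mu(A)$. By the Radon--Nikod\'ym theorem, there is $h\in L_1(\mu)$ such that
$$\int HS\chi_A=\int_Ah\,d\mu\quad\text{for all measurable }A.$$
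Up to null sets, $h$ and $B$ depend only on a countable set $\Gamma_0$ of coordinates. For $\xi\in\Gamma\setminus\Gamma_0$ let $A_\xi=\{t:t_\xi\le1/\lambda\}$. Put $g=HS1\in L$, let $D$ be the support of $g$, and let $D_\xi\subset D$ be the support of $HS\chi_{A_\xi}$. Since $HS$ is a homomorphism, $HS\chi_{A_\xi}=g\chi_{D_\xi}$ and $HS\chi_{A_\xi\cap A_\eta}=g\chi_{D_\xi\cap D_\eta}$. The independence of the coordinates gives
$$
\int_{D_\xi}g=\frac1\lambda\int g,\qquad\int_{D_\xi\cap D_\eta}g=\frac1{\lambda^2}\int g\quad(\xi\ne\eta).
$$
Therefore the functions $v_\xi=\lambda\chi_{D_\xi}-\chi_D$, which are bounded by $\lambda$, are pairwise orthogonal in $L_2(\nu)$, where $\nu$ is the finite measure on $D$ with density $g$.

\textbf{Claim.} For each $f\in L$, we have $\int v_\xi f=0$ for all but countably many $\xi$.

\textit{Proof of the Claim.} Let $f_n=(f\wedge ng)\vee(-ng)$. Then $f_n/g\in L_2(\nu)$, so by Bessel's inequality $\int v_\xi f_n=\int v_\xi\,(f_n/g)\,d\nu$ vanishes for all but countably many $\xi$. Since $f_n\to f\chi_D$ in $L$ and $v_\xi$ vanishes outside $D$, the Claim follows.

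Apply the Claim to the elements of a dense subset of $H(Z[I])$ of cardinality at most $\kappa$. As $|\Gamma|>\kappa$, we find $\xi\in\Gamma\setminus\Gamma_0$ such that $\int v_\xi Hx=0$ for all $x\in Z[I]$. Define a homomorphism $G:Z\To L$ by
$$Gx=\lambda\chi_{D_\xi}Hx.$$
For $x\in Z[I]$ we have
$$\|Gx\|=\lambda\int_{D_\xi}H|x|=\int_DH|x|\le\|x\|.$$
So $\|Ge\|\le1$, and $\|GR_\alpha\|\le1$ for $\alpha\in I$. For $\alpha\notin I$ we have $\|GR_\alpha\|\le\lambda\|HR_\alpha\|\le1$. By \eqref{e:norm}, $G$ is contractive.

Let $A=B\cap A_\xi$. Then $\mu(A)=\mu(B)/\lambda$, and $HS\chi_A$ is supported in $D_\xi$. Consequently,
$$
\|S\chi_A\|\ge\|GS\chi_A\|=\lambda\int_{B\cap A_\xi}h\,d\mu=\int_Bh\,d\mu=\|Hz\|=\|S\chi_B\|,
$$
which proves \eqref{e:shrink}.
\end{proof}

\begin{theorem}\label{t:main}
For every infinite cardinal $\kappa$ and every $\lambda>1$ there is a nonzero $\lambda$-$\BL_\kappa$-injective Banach lattice $Z$ of density at most $2^\kappa$ with the following properties:
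\begin{enumerate}
\item Every homomorphism $L_1([0,1]^{\kappa^+})\To Z$ is zero.
\item If $\lambda_\kappa(E)=1$, then every homomorphism $E\To Z$ is zero. In particular, neither $Z$ nor any of its nonzero sublattices is isomorphic to a $1$-$\BL_\kappa$-injective Banach lattice.
\item Every order continuous sublattice of $Z$ with a weak unit has density at most $\kappa$.
\item $\lambda_\kappa(Z)=\lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $Z$ be the Banach lattice constructed above, which is $\lambda$-$\BL_\kappa$-injective by Lemma~\ref{l:norm}.

(1) Apply Lemma~\ref{l:key} to the restriction of the homomorphism to the bounded functions, which are dense.

(2) By Theorem~\ref{t:one}, every positive vector of $E$ is in the range of a homomorphism defined on $L_1([0,1]^{\kappa^+})$. Now use (1).

(3) Let $E$ be such a sublattice. By \cite[Theorem 1.b.14]{LT2}, $E$ can be represented as a Banach lattice of functions on a probability space, with continuous inclusions $L_\infty(\mu)\subset E\subset L_1(\mu)$ and with $L_\infty(\mu)$ dense in $E$. Order continuity implies that $\|\chi_A\|_E\to0$ as $\mu(A)\to0$. By Maharam's theorem, the measure algebra of $\mu$ splits into countably many pieces, each of which is an atom or, after normalization, the measure algebra of a cube $[0,1]^\Gamma$. Lemma~\ref{l:key} shows that $|\Gamma|\le\kappa$ for every piece. So the measure algebra has density at most $\kappa$. The map $A\mapsto\chi_A$ is continuous from it into $E$, and its range has dense span. Hence $\dens E\le\kappa$.

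(4) The homomorphism that sends $1$ to $e$ has norm one on the constant functions of $L_1[0,1]$. Let $S:L_1[0,1]\To Z$ be any homomorphism extending it; we show that $\|S\|\ge\lambda$. Take $H$ from Lemma~\ref{l:room} for $I=\emptyset$ and $z=e$. There is $h\in L_\infty[0,1]$ with $\int HS\chi_A=\int_Ah$ for all $A$, and $\int_0^1h=\|He\|=1$. Choose a set $A\subset\{h\ge1\}$ of positive measure with $\int_Ah\le1/\lambda$. Let $D$ be the support of $HS\chi_A$, and put $Gx=\lambda\chi_DHx$. Then $Ge=GS\chi_A=\lambda HS\chi_A$ has norm at most one, and $\|GR_\alpha\|\le1$ for all $\alpha$. By \eqref{e:norm}, $\|G\|\le1$, and thus
$$\|S\chi_A\|\ge\|GS\chi_A\|=\lambda\int_Ah\ge\lambda\|\chi_A\|_1.$$
\end{proof}

For $\kappa=\aleph_0$ we obtain the answer to the two questions from \cite{AT}, together with the exact density at which counterexamples first appear.

\begin{corollary}
For every $\lambda>1$ there is a $\lambda$-separably $\BL$-injective Banach lattice of density $\mathfrak c$ that has no sublattice isomorphic to $L_1([0,1]^{\aleph_1})$ and is not isomorphic to any $1$-separably $\BL$-injective Banach lattice. A nonzero separably $\BL$-injective Banach lattice of density less than $\mathfrak c$ has neither of these two properties.
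\end{corollary}

\begin{proof}
The second assertion follows from Theorem~\ref{t:class}. It implies that the Banach lattice given by Theorem~\ref{t:main} for $\kappa=\aleph_0$ has density exactly $\mathfrak c$, and the first assertion follows.
\end{proof}

\end{document}
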